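\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\myparagraph}[1]{\medskip{\noindent\bf{#1}~~}}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\LLL}{\mathfrak L}
\newcommand{\TTT}{\mathfrak T}
\newcommand{\bx}{\overline{(x,L)}}
\newcommand{\oo}{{\bf o}}
\newcommand{\0}{{\bf 0}}
\newcommand{\menge}[2]{\big\{{#1}\ \big|\ {#2}\big\}}

\begin{document}
\title{A Short Proof of the Min-Max-Theorem\\ for $k$-Submodular Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Min-Max-Theorem of Huber and Kolmogorov for $k$-submodular functions, including its integer version.

The theorem equates the minimum of a $k$-submodular function of $n$ variables with the value of a maximization problem. We write down an optimal solution of that problem: its $i$-th entry is the amount by which the minimum drops when the $i$-th variable is released. Each constraint is then verified by adding up at most $2n$ instances of the $k$-submodular inequality. No earlier result on submodular functions or polyhedra is needed.
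\end{abstract}

\section{Introduction}

Algorithms for minimizing a discrete function often rest on a formula that expresses the minimum as a maximum. For {\bf submodular functions} such a formula is due to Edmonds \cite{Edmonds}. Its counterpart for {\bf bisubmodular functions} \cite{CunGreen,FujiMinMax} underlies the combinatorial algorithm of Fujishige and Iwata \cite{FujiAlg}.

\myparagraph{$k$-submodular functions}contain these two classes as the cases $k=1$ and $k=2$. Huber and Kolmogorov \cite{HK} proved a Min-Max-Theorem for every $k$. They first use the submodular base polyhedron to show that the maximization problem is feasible. They then take an optimal solution, uncross its tight constraints, and use perturbations in one and two coordinates to show that certain minimal tight elements can be merged into a minimizer. This takes two propositions and six lemmas, and the integer version takes a further argument with half-integral perturbations.

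\myparagraph{This work: an explicit solution.}
We go in the opposite direction and build an optimal solution of the maximization problem out of minimizers. Fix all variables at the root, release them one at a time, and let $x_i$ be the decrease of the minimum at step $i$. The objective value is then correct because the sum telescopes. Feasibility follows from one lemma, whose proof is a single application of $k$-submodularity. Integrality is immediate, since each $x_i$ is a difference of two function values.

{\bf Our contribution} is this proof, given in Section~\ref{sec:main}; the theorem itself is that of \cite{HK}. Section~\ref{sec:not} fixes the notation, and Section~\ref{sec:disc} compares the proof with earlier ones.

\myparagraph{Related work: transversal submodular functions.}
The only other proof we know of is due to Fujishige and Tanigawa \cite{FT}. They establish a min-max theorem in a mixed $\ell_1$--$\ell_\infty$ norm for the larger class of transversal submodular functions and relate it to Edmonds' theorem. From it they derive the theorem of \cite{HK}, as well as Kuivinen's theorem for diamonds \cite{Kuivinen}. We do not treat this larger class.

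\myparagraph{Related work: greedy vectors and persistency.}
The ingredients of our proof have precedents. Taking differences along a chain is the idea of Edmonds' greedy algorithm \cite{Edmonds}. For $k=1$ our vector is, up to sign, a greedy vector of $X\mapsto\min_{Y\subseteq X}f(Y)$, the classical reduction of $f$ by the zero vector, see \cite{FujiBook}.

Taking the union with a global minimizer twice is how persistency is proved for bisubmodular and $k$-submodular relaxations, see Kolmogorov \cite{Roof}, Gridchyn and Kolmogorov \cite{Potts}, and Iwata, Wahlstr\"om and Yoshida \cite{IWY}. There one shows that a union does not increase the function value. We use minimizers of nested restrictions and show that each union gains a definite amount. Finally, modifying a labeling in $n$ rounds and summing the changes is familiar from the analysis of $k$-submodular maximization, see e.g.\ \cite{ITY}.

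\section{Definitions and Notations}\label{sec:not}

We keep the notation of \cite{HK}. Let $\LLL$ be a set of $k$ \emph{leaves}, let $\oo\notin\LLL$ be the \emph{root}, and put $\TTT:=\LLL\cup\{\oo\}$. The commutative operations $\sqcap$ (\emph{intersection}) and $\sqcup$ (\emph{union}) on $\TTT$ are given by
$$t\sqcap t=t\sqcup t=t,\qquad t\sqcap\oo=\oo,\qquad t\sqcup\oo=t,\qquad a\sqcap b=a\sqcup b=\oo$$
for $t\in\TTT$ and distinct $a,b\in\LLL$. They act on $\TTT^n$ coordinate by coordinate. Put $[n]:=\{1,\dots,n\}$ and $\0:=(\oo,\dots,\oo)$. A function $f:\TTT^n\to\RR$ is \emph{$k$-submodular} if
\begin{equation}\label{eq:sub}
f(T\sqcap V)+f(T\sqcup V)\le f(T)+f(V)\qquad\mbox{for all }T,V\in\TTT^n.
\end{equation}

\section{Min-Max-Theorem for $k$-Submodular Functions}\label{sec:main}

We state the theorem, construct a solution, and prove that it is optimal. As in \cite{HK} we take $k\ge2$. The case $k=1$ needs a different sign convention and is covered in Section~\ref{sec:one}.

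\subsection{The Min-Max-Theorem}

For $(x,L)\in\RR_{\ge0}^n\times\LLL^n$ and $T\in\TTT^n$ put $\|x\|:=\sum_{i=1}^n x_i$ and
$$\bx(T):=\sum_{i=1}^n\bx_i(T_i),\qquad\mbox{where}\quad
\bx_i(t):=\begin{cases}
x_i&\mbox{if }t=L_i,\\
0&\mbox{if }t=\oo,\\
-x_i&\mbox{otherwise.}
\end{cases}$$
The feasible set of the maximization problem is
$$U(f):=\menge{(x,L)\in\RR_{\ge0}^n\times\LLL^n}{\bx(T)\le f(T)\mbox{ for all }T\in\TTT^n}.$$

\begin{theorem}[Huber and Kolmogorov \cite{HK}]\label{thm:main}
Every $k$-submodular function $f:\TTT^n\to\RR$ with $f(\0)=0$ satisfies
$$\min_{T\in\TTT^n}f(T)=\max_{(x,L)\in U(f)}-\|x\|.$$
\end{theorem}

For all $(x,L)\in U(f)$ and $T\in\TTT^n$ we have $f(T)\ge\bx(T)\ge-\|x\|$. So it suffices to exhibit one pair $(x,L)\in U(f)$ with $-\|x\|=\min f$.

\subsection{Construction and Properties of $(x,L)$}

For $i=0,\dots,n$ let $A^i$ be any minimizer of $f$ on
$$D_i:=\menge{T\in\TTT^n}{T_j=\oo\mbox{ for all }j>i}.$$
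For $i\in[n]$ put
\begin{equation}\label{eq:def}
x_i:=f(A^{i-1})-f(A^i),\qquad\mbox{and let $L_i$ be any leaf with $L_i\ne A^i_i$.}
\end{equation}
Since $\{\0\}=D_0\subseteq D_1\subseteq\dots\subseteq D_n=\TTT^n$, we have $x\ge0$ and
\begin{equation}\label{eq:value}
-\|x\|=f(A^n)-f(\0)=\min f.
\end{equation}

\begin{lem}\label{lem:gain}
If $V\in\TTT^n$ and $V_i\in\{\oo,L_i\}$, then $f(V)-f(V\sqcup A^i)\ge x_i$.
\end{lem}
\begin{proof}
We have $A^i\in D_i$ and $V_i\sqcap A^i_i=\oo$, so $V\sqcap A^i\in D_{i-1}$. By \eqref{eq:sub} and the choice of $A^{i-1}$,
\[
f(V)-f(V\sqcup A^i)\ \ge\ f(V\sqcap A^i)-f(A^i)\ \ge\ f(A^{i-1})-f(A^i)\ =\ x_i.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
By \eqref{eq:value} it remains to show that $\bx(T)\le f(T)$ for every $T\in\TTT^n$. Put $T^0:=T$ and, for $i=1,\dots,n$,
\begin{equation}\label{eq:rounds}
T^i:=\begin{cases}
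(T^{i-1}\sqcup A^i)\sqcup A^i&\mbox{if }T_i=L_i,\\
T^{i-1}\sqcup A^i&\mbox{if }T_i=\oo,\\
T^{i-1}&\mbox{otherwise.}
\end{cases}
\end{equation}
The elements $A^1,\dots,A^{i-1}$ have $\oo$ in coordinate $i$, so $T^{i-1}_i=T_i$. Hence Lemma~\ref{lem:gain} applies to the union $T^{i-1}\sqcup A^i$ in the first two cases. It also applies to the outer union in the first case, because $L_i\sqcup A^i_i\in\{\oo,L_i\}$. In the three cases $f$ therefore drops by at least $2x_i$, $x_i$ and $0$ respectively, that is,
$$f(T^{i-1})-f(T^i)\ \ge\ \bx_i(T_i)+x_i.$$
Summing over $i$, and using $f(T^n)\ge\min f=-\|x\|$, we get
\[
f(T)\ \ge\ \bx(T)+\|x\|+f(T^n)\ \ge\ \bx(T).\qedhere
\]
\end{proof}

\subsection{An Integer Solution}

The integer version of the theorem \cite[Section 3.4]{HK} follows at once.

\begin{cor}
If $f$ is integer-valued, the maximum in Theorem~\ref{thm:main} is attained by a pair $(x,L)$ with $x\in\ZZ_{\ge0}^n$.
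\end{cor}
\begin{proof}
By \eqref{eq:def}, each $x_i$ is a difference of two values of $f$.
\end{proof}

\subsection{The Case $k=1$}\label{sec:one}

When there is a single leaf $\ell$, the convention of \cite{HK} is $\bx_i(\ell):=-x_i$, so $L$ plays no role. Define $x$ as in \eqref{eq:def} and omit the choice of $L_i$. Keep Lemma~\ref{lem:gain} for $V_i=\oo$ only, and delete the first case of \eqref{eq:rounds}. The rest of the proof is unchanged. Identifying $\TTT^n$ with $2^{[n]}$ and writing $y=-x$, we obtain Edmonds' formula
$$\min_{X\subseteq[n]}f(X)=\max\Big\{\sum_{i=1}^n y_i\ \Big|\ y\le0,\ \sum_{i\in X}y_i\le f(X)\mbox{ for all }X\subseteq[n]\Big\},$$
again with an integer maximizer if $f$ is integer-valued.

\section{Discussion}\label{sec:disc}

The proof in \cite{HK} starts from an unknown optimal pair and has to work out its structure. Here the pair is known from the start. This removes the need for a separate proof that $U(f)$ is non-empty, for the $k$-supermodularity of $\bx$, for tight elements and perturbations, and for showing that $\sqcup$ is associative on a suitable set. In contrast with the route of \cite{FT}, there is no intermediate min-max theorem from which the result has to be derived. Nor is any work delegated to the cases $k\le2$ or to linear programming duality. The argument proves Edmonds' formula itself, and passing from $k=1$ to general $k$ costs only the choice of $L_i$ and the first case of \eqref{eq:rounds}.

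Although the proof does not use this, \eqref{eq:def} is a greedy construction for every $k$. For $X\subseteq[n]$ let $g(X)$ be the minimum of $f(T)$ over all $T$ that equal $\oo$ outside $X$. If $T$ and $V$ attain $g(X)$ and $g(Y)$, then $T\sqcap V$ equals $\oo$ outside $X\cap Y$ and $T\sqcup V$ equals $\oo$ outside $X\cup Y$. So $g$ is submodular by \eqref{eq:sub}, and $-x$ is its greedy vector for the order $1,\dots,n$.

The construction solves the maximization problem over $U(f)$ by $n$ minimizations of $k$-submodular functions, namely the restrictions of $f$ to $D_1,\dots,D_n$. It takes their minimizers as given, so it does not provide an algorithm for minimizing $f$ in the oracle model.

\begin{thebibliography}{IWY16}

\bibitem[CG91]{CunGreen}
W.~H. Cunningham and J.~Green-Kr\'otki.
$b$-matching degree-sequence polyhedra.
{\em Combinatorica}, 11:219--230, 1991.

\bibitem[Edm70]{Edmonds}
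J.~Edmonds.
Submodular functions, matroids, and certain polyhedra.
In {\em Combinatorial Structures and Their Applications}, pages 69--87. Gordon and Breach, 1970.

\bibitem[FI06]{FujiAlg}
S.~Fujishige and S.~Iwata.
Bisubmodular function minimization.
{\em SIAM J. Discrete Math.}, 19(4):1065--1073, 2006.

\bibitem[FT14]{FT}
S.~Fujishige and S.~Tanigawa.
A min-max theorem for transversal submodular functions and its implications.
{\em SIAM J. Discrete Math.}, 28(4):1855--1875, 2014. Preprint RIMS-1790, 2013.

\bibitem[Fuj97]{FujiMinMax}
S.~Fujishige.
A min-max theorem for bisubmodular polyhedra.
{\em SIAM J. Discrete Math.}, 10(2):294--308, 1997.

\bibitem[Fuj05]{FujiBook}
S.~Fujishige.
{\em Submodular Functions and Optimization}.
Elsevier, second edition, 2005.

\bibitem[GK13]{Potts}
I.~Gridchyn and V.~Kolmogorov.
Potts model, parametric maxflow and $k$-submodular functions.
In {\em ICCV}, 2013. arXiv:1310.1771.

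\bibitem[HK13]{HK}
A.~Huber and V.~Kolmogorov.
Towards minimizing $k$-submodular functions.
arXiv:1309.5469, 2013. Short version in {\em ISCO 2012}, LNCS 7422, pages 451--462.

\bibitem[ITY16]{ITY}
S.~Iwata, S.~Tanigawa, and Y.~Yoshida.
Improved approximation algorithms for $k$-submodular function maximization.
In {\em SODA}, 2016. arXiv:1502.07406.

\bibitem[IWY16]{IWY}
Y.~Iwata, M.~Wahlstr\"om, and Y.~Yoshida.
Half-integrality, LP-branching and FPT algorithms.
{\em SIAM J. Comput.}, 45(4):1377--1411, 2016. arXiv:1310.2841.

\bibitem[Kol12]{Roof}
V.~Kolmogorov.
Generalized roof duality and bisubmodular functions.
{\em Discrete Appl. Math.}, 160:416--426, 2012.

\bibitem[Kui11]{Kuivinen}
F.~Kuivinen.
On the complexity of submodular function minimisation on diamonds.
{\em Discrete Optim.}, 8:459--477, 2011.

\end{thebibliography}
\end{document}
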